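\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\title[Incidences in dimension 3]{Incidences in dimension 3\\
from a single line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a one-page proof, with smaller constants, of Koll\'ar's bound with
main term $mn^{1/3}$ for the incidences of $m$ lines and $n$ points in $\C^3$.
His bounds over arbitrary fields and for intersection points of
complex lines also get short proofs.
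\end{abstract}

\maketitle

Lines and points in 3-space have few incidences unless many of the lines are
coplanar. Results of this kind were obtained in \cite{GK10, EKS11, GK15}.
Koll\'ar \cite{Kol15} proved complex versions with small explicit constants,
using the arithmetic genus of singular curves and the theory of ruled surfaces.
We show that his main theorem follows from the way the tangent plane of a
surface turns along one line.

\begin{defn}\label{count.defn}
Throughout, $\cL$ is a set of $m\geq 1$ lines and $\cP$ is a set of $n\geq 1$
points in affine 3-space. With $r(p)$ the number of lines of $\cL$
through $p$, put
$$
I(\cL,\cP):=\sum_{p\in\cP}r(p)\quad\mbox{and}\quad
I(\cL):=\sum_{p\,:\,r(p)\geq 2}\bigl(r(p)-1\bigr).
$$
The first counts {\it incidences}, the second {\it intersection points}
with multiplicity.
\end{defn}

\begin{thm}\label{main.thm}
Set $D:=\sqrt[3]{6n}$. Let $K$ be $\C$, or any field whose characteristic is
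$0$ or greater than $D$. Suppose that $\cL$ and $\cP$ lie in $K^3$ and that
every plane contains at most $s$ lines of $\cL$. Then
$$
I(\cL,\cP)\leq 2Dm+\max\bigl\{2,\,1+\tfrac{s}{D}\bigr\}\cdot n.
\eqno{(\ref{main.thm}.1)}
$$
In particular, if $s=c\sqrt m$ then
$$
I(\cL,\cP)\leq (3.64+0.91c^2)\,mn^{1/3}+2n.
\eqno{(\ref{main.thm}.2)}
$$
\end{thm}

This contains \cite[Thm.2]{Kol15}, where the bound is
$(3.66+0.91c^2)mn^{1/3}+6.76n$.

\begin{exmp}
On the quadric $(z=xy)$ take the lines $x=i$ and $y=j$ for $1\leq i,j\leq k$,
together with their $n=k^2$ intersection points. Here $s=2$ and
$I(\cL,\cP)=2n$, while $mn^{1/3}=2k^{5/3}=o(n)$. So the coefficient of $n$ in
(\ref{main.thm}.2) is optimal.
\end{exmp}

With no restriction on the characteristic, the exponent is $2/5$.
The proof in this case uses no polynomials.

\begin{thm}\label{fq.thm}
Suppose that $\cL$ and $\cP$ lie in $K^3$, where $K$ is any field, and that
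every plane contains at most $c\sqrt m$ lines of $\cL$. Then
$$
I(\cL,\cP)\leq 2.42\,mn^{2/5}+n^{6/5}+\tfrac12c^2mn^{1/5}+n.
$$
\end{thm}

This contains \cite[Thm.4]{Kol15}, whose four terms are
$2.45mn^{2/5}$, $2.45n^{6/5}$, $0.91c^2mn^{1/3}$ and $6.74n$.
We also recover the form of Bourgain's conjecture in \cite[Cor.5]{Kol15},
which has $\frac1{50}$ in the first part and assumes $m\geq 10^4$ in the second.

\begin{cor}\label{bourgain.cor}
Suppose that each line of $\cL$ has at least $\sqrt m$ points of $\cP$ and
each plane has at most $\sqrt m$ lines of $\cL$. Then
\begin{enumerate}
\item $n\geq\frac1{33}m^{3/2}$ in characteristic $0$, and
\item $n\geq\frac1{20}m^{5/4}$ over every field.
\end{enumerate}
\end{cor}

The last result is \cite[Thm.6]{Kol15} with $9$ in place of $29.1$.
We do not treat its positive characteristic variant \cite[Cor.40]{Kol15}.

\begin{thm}\label{int.thm}
Suppose that $\cL$ lies in $\C^3$, with at most $c\sqrt m$ lines in any plane
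and at most $2c\sqrt m$ lines on any quadric. Then
$I(\cL)\leq\bigl(9+\frac c2\bigr)m^{3/2}$.
\end{thm}

\begin{say}[Relation to earlier work]
The proof of Theorem \ref{main.thm} is closest to the flat point method of
Guth and Katz \cite{GK10}, developed further in \cite{EKS11, EH16}.
From there we take the use of a surface through the points, the deletion of
poor lines and points, and the fact that a smooth point lying on 3 lines of a
surface is flat. Those papers go on to factor the equation, count singular and
flat lines by B\'ezout's theorem, and study the components that are flat
everywhere. Over $\R$ this gives $O(mn^{1/3})$ incidences under hypotheses
somewhat different from ours \cite[Thm.11]{EKS11}.

The other ingredients are also known. Differentiating an equation of least
degree is the trick behind the short proofs of the joints theorem
\cite{KSS10, Qui10}. Sharir and Solomon \cite[Lem.3.6]{SS16} observe that the
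tangent plane is constant along a flat line, and they group flat points by
their tangent planes. The Wronskian in (\ref{W.say}) is the equation of the
ramification divisor that appears in the study of lines on surfaces
following Segre; see \cite[Sec.2]{RS18}.

What is new here, as far as I know, is that after the deletions {\em any one}
line through a smooth point already gives a contradiction. We never factor the
equation or count singular or flat lines, and we need not know that the plane
we find is a component of the surface.

When $n$ is much smaller than $m^{3/2}$ and $c$ is bounded, the better main
term $m^{3/4}n^{1/2}$ is known, over $\R$ by \cite{GK15} and over $\C$ by
\cite{PSTX26}. These proofs are much longer and leave the constants
unspecified; the second one relies on \cite{Kol15}.

Theorem \ref{fq.thm} is an application of Wolff's hairbrush argument
\cite{Wol95}; see \cite{MT04} for its finite field form.
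For Theorem \ref{int.thm} we follow the strategy of \cite{GZ18, Gut16},
which is to detect doubly flecnodal points by equations of low degree.
We write such equations as the minors of one $10\times10$ matrix.
\end{say}

\begin{say}[Plan of the proofs]\label{plan.say}
Theorem \ref{main.thm} takes 3 steps.

(\ref{plan.say}.1) Delete lines with few points and points on few lines.
The stated bound is exactly the allowance for these deletions, so we must show
that nothing survives.

(\ref{plan.say}.2) The survivors lie on a surface of degree $\leq D$ that is
smooth at one of the points. Pick a line $\ell$ through this point.

(\ref{plan.say}.3) A polynomial in one variable, of degree $<2D$, measures the
turning of the tangent plane along $\ell$. It has too many roots, so the
tangent plane is constant, and this plane contains too many lines.

The complete argument is Section \ref{low.sec} together with
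(\ref{main.pf}). The other results are proved after it, in Sections
\ref{fq.sec}--\ref{quadric.sec}.
\end{say}

\section{Surfaces through points and lines}\label{low.sec}

Let $S=(f=0)$, where $f\in K[x,y,z]$ is nonzero and possibly reducible.
A point of $S$ is {\it smooth} if $\nabla f\neq0$ there. A line
{\it lies on} $S$ if $f$ restricts to the zero polynomial on it; this holds as
soon as the line has more than $\deg f$ points on $S$.

\begin{lem}\label{low.lem}
Let $D$ and $K$ be as in Theorem \ref{main.thm}. Every nonempty set of at most
$n$ points of $K^3$ lies on a surface of degree $\leq D$ that is smooth at one
of these points.
\end{lem}

Proof. Since $\binom{\lfloor D\rfloor+3}{3}>D^3/6=n$, some nonzero polynomial
of degree $\leq D$ vanishes at all the points. Take one of least degree.
It is not constant so, by the assumption on $K$, it has a nonzero partial
derivative. This has smaller degree, hence does not vanish at all
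the points. \qed

\begin{say}[The Wronskian along a line]\label{W.say}
Let $\ell$ be a line on $S$ through a smooth point $p$, and put $d:=\deg f$.
Choose affine coordinates in which $p$ is the origin, $\ell$ is the $x$-axis
and the tangent plane at $p$ is $(z=0)$. Then
$$
f=A(x)y+B(x)z+G(x,y,z)+(\mbox{terms of degree $\geq3$ in $y,z$}),
$$
where $G$ is homogeneous of degree 2 in $y,z$, the degrees of $A,B$ are $<d$,
and $A(0)=0\neq B(0)$. We have $\nabla f(t,0,0)=\bigl(0,A(t),B(t)\bigr)$,
so fewer than $d$ points of $\ell$ fail to be smooth. Set
$$
W:=A'B-AB',\quad\mbox{a polynomial of degree $<2d$.}
$$
\end{say}

\begin{lem}\label{W.lem}
In the setting of (\ref{W.say}), let the characteristic be $0$ or $>d$.
\begin{enumerate}
\item If 2 lines on $S$ besides $\ell$ pass through $(t,0,0)$, then $W(t)=0$.
\item If $W$ is the zero polynomial, then every line on $S$ that meets $\ell$
at a smooth point is contained in the plane $(z=0)$.
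\end{enumerate}
\end{lem}

Proof. A line other than $\ell$ through $(t,0,0)$ has the form
$\lambda\mapsto(t+\alpha\lambda,\beta\lambda,\gamma\lambda)$ with
$(\beta,\gamma)\neq(0,0)$. If it lies on $S$, then substituting into $f$ and
taking the coefficients of $\lambda$ and $\lambda^2$ gives
$$
\beta A(t)+\gamma B(t)=0\quad\mbox{and}\quad
\alpha\bigl(\beta A'(t)+\gamma B'(t)\bigr)+G(t,\beta,\gamma)=0.
$$

Part (1) is clear if $A(t)=B(t)=0$. Otherwise the first equation determines
$(\beta,\gamma)$ up to a scalar, so we may use the same $(\beta,\gamma)$ for
both lines. Their values of $\alpha$ then differ, and the second equation gives
$\beta A'(t)+\gamma B'(t)=0$. Together with the first, this shows that $W(t)=0$.

For (2), suppose that $A$ is nonzero, with lowest term $ax^j$. Then
$1\leq j<d$, and $W$ has the nonzero term $jaB(0)x^{j-1}$, contrary to
assumption. Thus $A=0$. At a smooth point we then have $B(t)\neq0$, and the
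first equation says that $\gamma=0$. \qed

\section{Incidences over $\C$}\label{C.sec}

\begin{say}[Proof of Theorem \ref{main.thm}]\label{main.pf}
Put $R:=\max\{2,1+s/D\}$ and keep $D,R$ fixed. For as long as possible, delete
a line that contains at most $2D$ of the remaining points, or a point that lies
on at most $R$ of the remaining lines. This destroys at most $2Dm+Rn$
incidences, so (\ref{main.thm}.1) holds if nothing is left.

Otherwise we are left with nonempty sets of lines and points, such that each
line has more than $2D$ points and each point is on more than $R$ lines.
By Lemma \ref{low.lem}, the points lie on a surface $S$ of degree $d\leq D$
that is smooth at one of them, say $p$. All the lines lie on $S$.
Let $\ell$ be one of the lines through $p$ and use the notation of
(\ref{W.say}).

Each of the more than $2D$ points on $\ell$ is on at least 3 lines, so it gives
a root of $W$ by Lemma \ref{W.lem}.1. Hence $W=0$. More than $D$ of these
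points are smooth, and through each of them pass more than $R-1\geq s/D$ lines
besides $\ell$. This makes more than $s$ distinct lines, and by
Lemma \ref{W.lem}.2 they all lie in one plane. This contradiction
proves (\ref{main.thm}.1).

Finally, $n=D^3/6$ and the inequality of the arithmetic and geometric means give
$$
\tfrac{s}{D}\,n=\tfrac16sD^2\leq\tfrac12s^2D+\tfrac1{72}D^3
=\tfrac12s^2D+\tfrac1{12}n.
$$
Thus $I(\cL,\cP)\leq\bigl(2m+\frac12s^2\bigr)D+2n$, and
(\ref{main.thm}.2) follows since $\sqrt[3]6<1.82$. \qed
\end{say}

\begin{rem}
Over a prime field $\F_p$ the theorem needs no assumption on $p$, since for
$p\leq D$ every line has at most $D$ points. To see what goes wrong over
$\F_{q^2}$, consider the Hermitian surface $(x^qy+xy^q+z+z^q=0)$. Along the
$x$-axis $A=x^q$ and $B=1$, so $W=0$ although the tangent plane turns.
\end{rem}

The next refinement is needed only for the constant in
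Corollary \ref{bourgain.cor}.1. It is a form of the degree reduction
of \cite{GK10}.

\begin{say}[A smaller value of $D$]\label{better.say}
We claim that (\ref{main.thm}.1) also holds with $D=\sqrt[3]{3n}$.
In its proof, the value of $D$ served only to find a nonzero polynomial of
degree $\leq e:=\lfloor D\rfloor$ vanishing at the surviving points.
It is enough to make it vanish on the surviving lines, which we do
one line at a time. Suppose that the next line has $N>2D$ points, $j$ of which
are on earlier lines. Since $e+1\leq2D$, the number of new linear
conditions is at most
$$
\max\{0,\,e+1-j\}\leq\tfrac{e+1}{2D}(N-j).
$$
The numbers $N-j$ add up to at most $n=D^3/3$. So there are at most
$\frac16(e+1)D^2<\binom{e+3}3$ conditions in all, as required.
\end{say}

\section{Incidences over arbitrary fields}\label{fq.sec}

\begin{say}[Proof of Theorem \ref{fq.thm}]
Put $s:=c\sqrt m$ and $k:=\lfloor\sqrt2\,n^{2/5}\rfloor$, so that $k\geq1$ and
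$(k+1)^2>2n^{4/5}$. This time we repeatedly delete
\begin{enumerate}
\item a line with at most $k$ points, or
\item a point on at most $1+n^{1/5}$ lines, or
\item all the points of a plane that has at least $n^{4/5}$ points.
\end{enumerate}
Step (3) happens at most $n^{1/5}$ times. Suppose that it removes $n_H$ points
from a plane $H$. The lines not in $H$ lose at most $m$ incidences. The lines
in $H$ lose at most $n_H+\frac12s^2$, because $r\leq1+\binom r2$ for every
integer $r\geq0$ and 2 lines meet at most once. So the total loss is at most
$$
km+\bigl(1+n^{1/5}\bigr)n+\bigl(m+\tfrac12s^2\bigr)n^{1/5}.
$$
Since $\sqrt2+1<2.42$, it is again enough to show that nothing survives.

Otherwise there is a surviving line $\ell$. It meets more than $(k+1)n^{1/5}$
other surviving lines; call these {\it bristles}. Each bristle lies in exactly
one plane through $\ell$ and has at least $k$ points off $\ell$.
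Any $j\leq k$ bristles cover at least
$$
k+(k-1)+\cdots+(k-j+1)\geq\tfrac12j(k+1)
$$
points off $\ell$. If a plane through $\ell$ contained $k$ bristles then,
including the points on $\ell$, it would have at least
$\frac12(k+1)(k+2)>n^{4/5}$ points, which is excluded by (3).
Thus the displayed estimate applies to the set of all bristles in any one plane
through $\ell$. These planes are disjoint away from $\ell$, and adding up gives
$n\geq\frac12(k+1)^2n^{1/5}>n$, which is absurd. \qed
\end{say}

\begin{say}[Proof of Corollary \ref{bourgain.cor}]
The hypothesis gives $I(\cL,\cP)\geq m^{3/2}$.

For (1), write $\sqrt[3]{3n}=x\sqrt m$. If $x\leq0.45$ then
(\ref{better.say}) yields $1\leq2x+\frac13(x^2+x^3)$, which is false.
Hence $n>\frac13(0.45)^3m^{3/2}>\frac1{33}m^{3/2}$.

For (2), write $n^{2/5}=y\sqrt m$. Theorem \ref{fq.thm} with $c=1$ gives
$I(\cL,\cP)\leq2.92mn^{2/5}+2n^{6/5}$, so $1\leq2.92y+2y^3$.
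Hence $y>0.31$ and $n=y^{5/2}m^{5/4}>\frac1{20}m^{5/4}$. \qed
\end{say}

\section{Intersection points}\label{int.sec}

We now work over $\C$ and prove Theorem \ref{int.thm}.

\begin{say}[Setting up the induction]\label{ind.say}
Fix $s:=c\sqrt m$. We show by induction on $m$ that any $m$ lines, with at most
$s$ in a plane and at most $2s$ on a quadric, satisfy
$I(\cL)\leq9m^{3/2}+\frac12sm$. It suffices to find, for some $t\geq1$, a set of
$t$ lines whose removal lowers $I(\cL)$ by at most
$$
t\bigl(9\sqrt m+\tfrac12s\bigr).
\eqno{(\ref{ind.say}.1)}
$$
Removing one line lowers $I(\cL)$ by the number of points where it meets the
others. So we may assume that every line has at least $k$ such points, for an
integer $k>9\sqrt m$.
\end{say}

\begin{say}[Degree reduction]\label{red.say}
For each $\ell\in\cL$ fix $k$ other lines meeting it at distinct points.
Order $\cL$ at random. The number $j$ of these $k$ lines that precede $\ell$
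is uniformly distributed on $\{0,\dots,k\}$. For a polynomial of degree
$\leq e:=\lfloor3m/k\rfloor$ that vanishes on the earlier lines, vanishing on
$\ell$ is at most $\max\{0,e+1-j\}$ further conditions. Hence, for some order,
the total number of conditions is at most
$$
\tfrac{m}{k+1}\tbinom{e+2}2<\tfrac{e+3}3\tbinom{e+2}2=\tbinom{e+3}3.
$$
Let $f$ be a nonzero polynomial of least degree $d$ vanishing on all the lines,
and set $S:=(f=0)$. We have shown that $d\leq3m/k<\frac13\sqrt m$.
Thus $9d^2<m$ and $9d<k$.
\end{say}

\begin{say}[A rank condition]\label{rank.say}
For $p\in\C^3$ write $f(p+v)=\sum_if_i(v)$, with $f_i$ homogeneous of
degree $i$ in $v$. Consider the linear map
$$
\Phi_p:(a_2,a_1,a_0)\mapsto a_2f_1+a_1f_2+a_0f_3,
$$
where $a_i$ runs through the forms of degree $i$ in $v$, and the target is the
space of cubic forms. It is given by a $10\times10$ matrix whose entries are
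polynomials of degree $<d$ in $p$.

If 2 lines on $S$ meet at $p$, then every cubic in the image vanishes at their
2 directions, so $\rank\Phi_p\leq8$. The $9\times9$ minors have degree
$<9d<k$, hence they vanish on all lines of $\cL$. By B\'ezout's theorem,
surfaces of degrees $a,b$ without a common component share at most $ab$ lines.
So an irreducible component $U\subset S$ on which some minor is not identically
zero contains at most $9d\deg U$ lines of $\cL$. Since $9d^2<m$, there is an
irreducible component $U=(g=0)$ such that $\rank\Phi_p\leq8$ for every $p\in U$.
\end{say}

\begin{say}[$U$ is a plane or a quadric]
Write $f=gh$ and pick a nonzero partial derivative $\partial g$.
The polynomial $h\,\partial g$ has degree $<d$, so it is not identically zero
on some $\ell\in\cL$. This line lies on $U$ and on no other component, and it
contains a smooth point of $S$. Use the notation of (\ref{W.say}).

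If $W=0$ then, by Lemma \ref{W.lem}.2, the plane $(z=0)$ contains at least
$k-d>d$ lines of $\cL$. It is therefore a component of $S$. As it
contains $\ell$, it equals $U$.

Otherwise choose $x_0$ with $W(x_0)\neq0$. Then $q:=(x_0,0,0)$ is a smooth
point, whose tangent plane is spanned by $w_1=(1,0,0)$ and
$w_2=\bigl(0,B(x_0),-A(x_0)\bigr)$. The Hessian $f''$ at $q$ satisfies
$f''(w_1,w_1)=0$ and $f''(w_1,w_2)=W(x_0)$, so it is nondegenerate on this
plane. By Lemma \ref{quadric.lem} below, a nonempty open subset of $U$ is
contained in a quadric. Since $U$ is irreducible, $\deg U\leq2$.
\end{say}

\begin{say}[Removing the lines on $U$]
Let $\cL'\subset\cL$ consist of the $t\geq1$ lines that do not lie on $(h=0)$.
They lie on $U$, and each of them meets $(h=0)$, which contains all the other
lines, in fewer than $d$ points. So removing $\cL'$ lowers $I(\cL)$ by at most
$td+I(\cL')$.

If $U$ is a plane, then $t\leq s$ and $I(\cL')\leq\binom t2$.
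If $U$ is a quadric, then $t\leq2s$ and $I(\cL')\leq\frac14t^2$. Indeed, the
projective closure of $U$ is either smooth, and then only lines from opposite
rulings meet, or a cone, and then $I(\cL')\leq t-1$. In all cases
$I(\cL')\leq\frac12st$. This gives (\ref{ind.say}.1) and proves
Theorem \ref{int.thm}. \qed
\end{say}

\section{A local characterization of quadrics}\label{quadric.sec}

The following is a form of Maschke's classical theorem that a nondegenerate
surface with vanishing cubic form is a quadric. The middle step of the proof
is Monge's theorem on asymptotic curves; compare \cite[Sec.8]{Kol15}.

\begin{lem}\label{quadric.lem}
Let $q$ be a smooth point of $S=(f=0)\subset\C^3$ at which the Hessian of $f$
is nondegenerate on the tangent plane. Assume that $\rank\Phi_p\leq8$ for all
$p\in S$ near $q$. Then a neighborhood of $q$ in $S$ is contained in a quadric.
\end{lem}

Proof. Near $q$, the 2 solutions of $f_1=f_2=0$ in $\PP^2$ are given by
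holomorphic tangent vector fields $u,v$ on $S$ that are everywhere independent.
The cubics $a_2f_1$ span 6 dimensions, and the cubics $a_1f_2$ add 2 more, since
$f_2$ is nonzero on the tangent plane. By the rank condition $f_3$ lies in
their span. Hence $f_3(u)=f_3(v)=0$.

Let $\sigma$ be an integral curve of $u$ or of $v$. Writing $f',f'',f'''$ for the
derivatives of $f$ at the points of $\sigma$, viewed as symmetric multilinear
forms, we have
$$
f'(\dot\sigma)=f''(\dot\sigma,\dot\sigma)
=f'''(\dot\sigma,\dot\sigma,\dot\sigma)=0.
$$
Differentiating the first two of these identities gives $f'(\ddot\sigma)=0$ and
$f''(\dot\sigma,\ddot\sigma)=0$. So $\ddot\sigma$ is a tangent vector orthogonal
to $\dot\sigma$ with respect to $f''$. For a nondegenerate form on a plane, the
only vectors orthogonal to a nonzero isotropic vector are its multiples.
Thus $\ddot\sigma$ is proportional to $\dot\sigma$, and $\sigma$ is part of a line.

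The integral curves of $u$ and of $v$ form transverse foliations. In a suitable
coordinate bidisc around $q$, every leaf of the first meets every leaf of the
second. Choose 3 leaves of the first. They lie on a quadric, since this imposes
at most 9 conditions on 10 coefficients. Each leaf of the second foliation is
part of a line meeting this quadric in 3 distinct points, so it lies on the
quadric. These leaves cover the bidisc. \qed

\end{document}
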